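# Density of a quasi-two-dimensional dipolar Bose gas in trap imperfections of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross-Pitaevskii ground state of a quasi-two-dimensional dipolar Bose gas in a static, band-limited white-noise potential, without expanding in the potential. For $\epsilon_{\rm dd}<1$ we prove that the rms density modulation never exceeds a constant multiple of its first-order value. It also stays above a constant multiple of that value if the noise band resolves the localized states. The first-order law $\sigma_n/n_0\propto n_0^{-1/2}$ therefore continues into the fragmented regime, where $\sigma_n/n_0$ is arbitrarily large. We obtain the exact asymptotics there. For contact interactions, and for dipoles at the magic angle, the true variance tends to $1.074$ times the first-order one. At other angles, the dependence on the dipole tilt reverses once the fragments become smaller than the transverse oscillator length.

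## I. Introduction

Optical box traps carry static defects, which imprint a modulation on the density of a condensate. In a dipolar gas this imprint depends on the orientation of the dipoles and on the transverse confinement.

Bourgeois and Chomaz [1] computed the imprint to first order for a quasi-two-dimensional (quasi-2D) dipolar gas. For white-noise defects they found numerically that the relative rms modulation scales as $n_0^{-\gamma}$ with the mean density $n_0$. They obtained $\gamma=1$ at high density, and fitted values $0.46$ and $0.59$ at lower density for perpendicular and in-plane dipoles. Related work on contact [2–4] and dipolar [5,6] gases is also perturbative. Such expansions lose their justification when the modulation reaches $n_0$.

In the opposite regime the gas breaks into fragments held by rare deep wells [7,8]. Falco, Nattermann and Pokrovsky [8] estimated their sizes and energies by scaling arguments, with logarithmic precision. The exponential tail of the single-particle energies in 2D white noise is known [9] and has been proved [10–12]. That tail fixes the chemical potential to leading logarithmic order. It does not fix the density variance, which is a derivative of the energy. Rigorous results on the interacting gas exist for random scatterers in one dimension [13]. We are not aware of an earlier result that controls the 2D variance at all disorder strengths, even for contact interactions.

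Here we provide this control for all $\epsilon_{\rm dd}<1$, the range of the white-noise study of Ref. [1], and we determine the variance exactly in the fragmented limit. The main tool is Ehrhard's inequality [14], whose use for convex functions of Gaussian variables we take from Ref. [15]. It lets us differentiate a large-deviation estimate, and it applies directly to the interacting problem.

Section II introduces the model and its energy scales. Section III bounds the error of first-order theory for weak defects. Section IV states and proves the main results, which concern arbitrary strength, and Sec. V concludes. Two technical estimates are proved in the appendices.

## II. Theoretical model

### A. The gas and the potential

We set $\hbar=m=1$. The dipoles are tilted by $\alpha$ from the confinement axis, and $\ell_z$ is the oscillator length along that axis. As in Ref. [1], the interaction is

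$$
\tilde U(\mathbf k)=g_0\left\{1+\epsilon_{\rm dd}\left[3\cos^2\alpha-1+f(q)(\sin^2\alpha\sin^2\phi-\cos^2\alpha)\right]\right\}. \tag{1}
$$

Here $g_0=\sqrt{8\pi}\,a_s/\ell_z$, $q=k\ell_z/\sqrt2$, and $\phi$ is the angle between $\mathbf k$ and the in-plane direction perpendicular to the dipoles. The function $f(q)=3\sqrt\pi\,qe^{q^2}\mathrm{erfc}(q)$ increases from 0 to 3. For $0\le\epsilon_{\rm dd}<1$,

$$
g_-\equiv g_0(1-\epsilon_{\rm dd})\le\tilde U\le g_0(1+2\epsilon_{\rm dd})\equiv g_+,\qquad |\nabla\tilde U|\le Cg_0\ell_z. \tag{2}
$$

Throughout, $c$, $C$ and $K$ are positive constants that depend only on $\epsilon_{\rm dd}$ unless stated otherwise. We write $a\asymp b$ for $cb\le a\le Cb$, and $a\sim b$ for $a/b\to1$.

The defect $V$ is a centered stationary Gaussian field on the plane. Its spectrum equals $D$ for $k\le\Lambda$ and vanishes otherwise, so its variance is $\sigma_V^2=D\Lambda^2/4\pi$. This is the many-mode limit of the random-phase noise of Ref. [1], with $k_{\max}=\Lambda$ and $k_{\min}\to0$. Brackets denote the disorder average, which by ergodicity is also the spatial average in one realization. We write $\|X\|_p=\langle|X|^p\rangle^{1/p}$, and $|v|_p$ for a spatial $L^p$ norm.

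The ground state minimizes the energy per unit area,

$$
e[n]=\left\langle\tfrac12|\nabla\sqrt n|^2+Vn+\tfrac12\,n\,Un\right\rangle, \tag{3}
$$

over fields $n\ge0$ that are jointly stationary with $V$ and have $\langle n\rangle=n_0$. Here $Un$ denotes convolution. By Eq. (2), $e$ is strictly convex, coercive and lower semicontinuous for $\|\cdot\|_2$, so there is a unique minimizer. Trial states may contain extra randomness, since averaging $n$ over it cannot raise $e$. Our object is the exact modulation $\sigma_n=\|n-n_0\|_2$.

### B. First-order density perturbation

The first-order correction [1] solves $(-\tfrac14\Delta+n_0U)\,n^{(1)}=-n_0V$. Its variance is

$$
\sigma_1^2=\int_{k\le\Lambda}\frac{d^2k}{(2\pi)^2}\frac{Dn_0^2}{[k^2/4+n_0\tilde U(\mathbf k)]^2}
\asymp\frac{Dn_0}{g_0}\,\frac{\Lambda^2}{\Lambda^2+g_0n_0}. \tag{4}
$$

The two exponents are thus $\gamma=1$ and $\gamma=1/2$. For $\Lambda\to\infty$ and small $n_0$, inserting $f\simeq3\sqrt\pi q$ gives

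$$
\sigma_1^2\simeq\frac{Dn_0}{\pi\tilde U(0)}\left[1+\frac{3\pi^{3/2}}{4\sqrt2}\,
\frac{\epsilon_{\rm dd}(3\cos^2\alpha-1)}{1+\epsilon_{\rm dd}(3\cos^2\alpha-1)}\,
\ell_z\sqrt{n_0\tilde U(0)}\right].
$$

The correction lowers the apparent exponent at $\alpha=0$ and raises it at $\alpha=\pi/2$. These are the directions in which the fits of Ref. [1] depart from $1/2$.

### C. Energy scales and pressure

The disorder strength relative to the interaction is

$$
s=\frac{D}{\pi g_0n_0}.
$$

Deep wells are described by the Townes profile $Q$, the positive radial solution of $-\Delta Q+Q=Q^3$. Its mass is $M=|Q|_2^2\simeq11.70$, and it sets the energy scale

$$
E_0=2D/M.
$$

We use the sharp Gagliardo-Nirenberg inequality

$$
|v|_4^4\le(2/M)\,|\nabla v|_2^2\,|v|_2^2 \tag{5}
$$

and its compactness property [16]: if $v\ge0$, $|v|_2\to1$, $|\nabla v|_2\to1$ and $|v|_4^4\to2/M$, then translates of $v$ converge to $Q/\sqrt M$ in $H^1$.

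The ground-state energy is convex in $n_0$. Each ground state therefore attains the pressure $P_U=\sup_n\{\mu\langle n\rangle-e[n]\}$ for some $\mu$, and $n_0$ is nondecreasing in $\mu$. Multiplying $n$ by a constant shows that

$$
P_U=\tfrac12\langle n\,Un\rangle,\qquad P_{\theta U}=P_U/\theta. \tag{6}
$$

## III. Density perturbations for weak defects

**Result 1.** *If $\sigma_1\le n_0$, then for every $\Lambda$*

$$
\|n-n_0-n^{(1)}\|_2\le C\sigma_1^2/n_0. \tag{7}
$$

*Proof.* Rescale lengths and density so that $n_0=g_0=1$. Put $u=n^{(1)}$ and $s_1=\langle u^2\rangle\le1$. By Eq. (4), the spectrum of $u$ obeys $k^2S_u(\mathbf k)\le Cs_1/(1+k^2)$. This gives $\|u(\mathbf a)-u(0)\|_2\le C|\mathbf a|^{3/4}$. By Wick's theorem it also bounds the spectrum of $Z=|\nabla u|^2-\langle|\nabla u|^2\rangle$:

$$
S_Z(\mathbf k)\le\int\frac{Cs_1^2\,d^2p}{(1+p^2)(1+|\mathbf k-\mathbf p|^2)}\le Cs_1^2\,\frac{\ln(2+k)}{1+k^2}. \tag{8}
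$$

Take the trial state $\tilde n=e^{u-s_1/2}$. It has mean 1, and $\|\tilde n-1-u\|_2^2=e^{s_1}-1-s_1\le s_1^2$. Set $w=n-\tilde n$ and $\mathbf X=\nabla\sqrt n-\tfrac12\sqrt n\,\nabla u$. Integrating by parts and using the equation for $u$,

$$
0\ge e[n]-e[\tilde n]=\tfrac12\|\mathbf X\|_2^2+\tfrac12\langle w\,Uw\rangle+\langle w\,U(\tilde n-1-u)\rangle-\tfrac18\langle wZ\rangle. \tag{9}
$$

The third term is at most $Cs_1\|w\|_2$ in modulus. The last needs care, because $\|Z\|_2$ diverges with $\Lambda$.

Since $\nabla(w/\tilde n)=2\sqrt n\,\mathbf X/\tilde n$,

$$
w(\mathbf a)-w(0)=\left[\frac{\tilde n(\mathbf a)}{\tilde n(0)}-1\right]w(0)
+2\int_0^1\!d\theta\,\frac{\tilde n(\mathbf a)}{\tilde n(\theta\mathbf a)}\,\mathbf a\cdot(\sqrt n\,\mathbf X)(\theta\mathbf a).
$$

The ratios are lognormal with bounded parameters, and $\|\sqrt n\,\mathbf X\|_{4/3}\le\|n\|_2^{1/2}\|\mathbf X\|_2$. Hölder's inequality then gives

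$$
\|w(\mathbf a)-w(0)\|_{8/7}\le C(|\mathbf a|^{3/4}+|\mathbf a|)\,R,\qquad R=\|w\|_2+(1+\|w\|_2)^{1/2}\|\mathbf X\|_2.
$$

Split $Z=\sum_{j\ge0}Z_j$ into smooth momentum shells $k\asymp2^j$, with $Z_0$ containing the small momenta. Each $Z_j$ is quadratic in Gaussian variables, so $\|Z_j\|_8\le7\|Z_j\|_2$ [17]. Equation (8) gives $\|Z_j\|_2\le Cs_1\sqrt{1+j}$.

For $j\ge1$, choose an even kernel $G_j$ of width $2^{-j}$ and zero integral whose Fourier transform equals 1 on the shell. Then

$$
|\langle wZ_j\rangle|=\left|\int d^2a\,G_j(\mathbf a)\,\langle[w(\mathbf a)-w(0)]Z_j(0)\rangle\right|\le Cs_1\sqrt{1+j}\;2^{-3j/4}R.
$$

Also $|\langle wZ_0\rangle|\le Cs_1\|w\|_2$. Summing and inserting into Eq. (9) yields $\|\mathbf X\|_2^2+g_-\|w\|_2^2\le Cs_1R$. Young's inequality eliminates $\mathbf X$ and leaves $\|w\|_2\le Cs_1$, which proves Eq. (7). ∎

## IV. Density perturbations for defects of arbitrary strength

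**Result 2.** *For all $n_0$, $D$, $\Lambda$, $g_0$, $\ell_z$ and $\alpha$,*

$$
\sigma_n\le C\sigma_1.
$$

*If $\Lambda^2\ge KD\ln(2+s)$, then also $\sigma_n\ge c\,\sigma_1$.*

**Result 3.** *Fix $\epsilon_{\rm dd}$. Let $s\to\infty$ with $\Lambda^2/(D\ln s)\to\infty$ and $D\ell_z^2\le1$. Then the interaction energy per particle is asymptotic to $E_0$, and*

$$
\sigma_n^2\sim\frac{2E_0n_0}{\bar g},\qquad
\frac{\sigma_n^2}{\sigma_1^2}\sim\frac{4\pi}{M}\,\frac{\tilde U(0)}{\bar g},\qquad \frac{4\pi}{M}\simeq1.074. \tag{10}
$$

*Here $\bar g$ is the interaction averaged over a Townes profile of inverse size $\kappa\sim\sqrt{2E_0\ln s}$:*

$$
\bar g=\frac{\int d^2k\,\tilde U(\kappa\mathbf k)\,|\widehat{Q^2}(\mathbf k)|^2}{\int d^2k\,|\widehat{Q^2}(\mathbf k)|^2}. \tag{11}
$$

For the proofs we rescale lengths and density so that $D=g_0=1$. We write

$$
\mu=-t-c_\Lambda,\qquad c_\Lambda=\pi^{-1}\ln\max(\Lambda,1),
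$$

which removes the ultraviolet shift of the spectrum. Using the ground state at $t$ as a trial state gives

$$
P_{U+\nu}(t+\tau)\ge P_U(t)-\tau n_0-\tfrac12\nu\langle n^2\rangle, \tag{12}
$$

where $U+\nu$ has kernel $\tilde U+\nu$. We denote by $P_1$ the pressure for $\tilde U=1$. Equations (2) and (6) give $P_U\asymp P_1$.

### A. Reduction to one box

Let $B$ be a square of side $\ell$ with Dirichlet boundary conditions. Define

$$
h_V[\varphi]=\int_B\tfrac12|\nabla\varphi|^2+(V+c_\Lambda)\varphi^2,\qquad J[\varphi]=\int\varphi^2\,U\varphi^2,
$$

and the binding energy $\lambda=-\min_{|\varphi|_2=1}h_V[\varphi]$. Minus the grand potential of the box is

$$
\Omega_U(t)=\max_\psi\left\{-t|\psi|_2^2-h_V[\psi]-\tfrac12J[\psi]\right\}
=\sup_{\varphi\ge0,\,|\varphi|_2=1}\frac{(-t-h_V[\varphi])_+^2}{2J[\varphi]}. \tag{13}
$$

It is jointly convex in $(V,t)$, and it vanishes exactly when $\lambda\le t$. In statements about $B$, constants may depend on $\ell$, but never on $\Lambda$. We need two estimates.

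*Decoupling (Appendix A).* Let $\ell_z\le1$, or let $\tilde U$ be constant. For every $\varepsilon>0$ there is an $\ell$ such that, for all $t$ and $\Lambda$,

$$
(1-\varepsilon)\frac{\langle\Omega_U(t)\rangle}{\ell^2}\le P_U(t)\le(1+\varepsilon)\frac{\langle\Omega_U(t-\varepsilon)\rangle}{\ell^2}. \tag{14}
$$

*Typical potentials (Appendix B).* For every small $\eta>0$ there is a set $A$ of potentials with $\Pr(A)\ge1/2$ and the following property. For each $V\in A$ there is a smooth function $Y$ with $|Y|\le\eta$ on $B$ such that, for all $v\in H_0^1(B)$,

$$
\left|h_V[e^Yv]-\tfrac12|\nabla v|_2^2\right|\le\eta|\nabla v|_2^2+C_\eta|v|_2^2. \tag{15}
$$

We also use three Gaussian inequalities [14,17]. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Let $\mathcal K$ be the set of functions $b$ band-limited to $k\le\Lambda$ with $|b|_2\le1$, and let $z\ge0$.

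- **Isoperimetry:** $\Pr(A+z\mathcal K)\ge\Phi(z)$.
- **Cameron-Martin shift:** $\Pr(A+b)\ge\bar\Phi(z)$ for $b\in z\mathcal K$.
- **Ehrhard's inequality:** $\Phi^{-1}\circ\Pr$ is concave under Minkowski combinations of convex sets.

By the last of these and the convexity of $\Omega_U$, the function

$$
z_y(t)=\Phi^{-1}\big(\Pr[\Omega_U(t)\le y]\big)
$$

is concave in $t$ for every $y\ge0$. It is finite, because $V$ can be arbitrarily negative throughout $B$. Moreover $z_y\ge z_0=\Phi^{-1}(\Pr[\lambda\le t])$.

Now let $V\in A+z\mathcal K$. Write a normalized state as $\varphi=e^Yv$, with $Y$ belonging to the part of $V$ in $A$. Equation (15) and the Cauchy-Schwarz inequality give

$$
h_V[\varphi]\ge(\tfrac12-\eta)|\nabla v|_2^2-e^{2\eta}z\,|v|_4^2-C_\eta,\qquad |v|_2=1+O(\eta). \tag{16}
$$

Applying Eq. (5) and minimizing over $|\nabla v|_2$, we find $\lambda\le(1+C\eta)E_0z^2/2+C_\eta$. By isoperimetry,

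$$
z_0(t)\ge\sqrt{\frac{2(t-C_\eta)}{(1+C\eta)E_0}}\qquad(t\ge C_\eta). \tag{17}
$$

In particular, all moments of $\lambda_+$ are bounded uniformly in $\Lambda$.

### B. Upper bound

Fix $\eta$ and write Eq. (17) as $z_0(t)\ge\sqrt{(t-t_0)/\beta}$. Take $t>t_0$ and put $z=z_y(t)>0$. The point $t'=t_0+4\beta z^2$ lies to the right of $t$, and $z_y(t')\ge2z$. By concavity, the right derivative satisfies

$$
z_y'(t)\ge\frac{z}{t'-t}\ge\frac1{4\beta z}.
$$

Since $-(\ln\bar\Phi)'(z)\ge z$, it follows that

$$
\Pr[\Omega_U(t+\tau)>y]\le e^{-\tau/4\beta}\Pr[\Omega_U(t)>y]\qquad(t>t_0,\ \tau\ge0). \tag{18}
$$

Apply this with $\tilde U=1$, integrate over $y$, and use Eq. (14) with $\varepsilon=1/2$. Because $P_U\asymp P_1$, there is a fixed $\tau$ such that $P_U(t+\tau)\le P_U(t)/2$ for all $t>t_0$. Equation (12) then gives

$$
P_U(t)\le2\tau n_0\qquad(t>t_0). \tag{19}
$$

For $t\le t_0$, apply Eq. (12) between $t$ and $t_0+1$, where the density is no larger. This gives $P_U(t)\le(C-t)n_0$.

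It remains to bound $-t$. Let $Y$ have Fourier components $-2\tilde V/k^2$ for $1<k\le\Lambda$, and consider the trial state $\rho\,e^{2Y}/\langle e^{2Y}\rangle$ of mean density $\rho$. Its kinetic and potential energies are $\rho c_\Lambda$ and $-2\rho c_\Lambda$, and its second moment is at most $e^{4/\pi}\rho^2$. Optimizing over $\rho$ gives $P_U(t)\ge ct^2$ for $t<0$. Hence $ct^2\le(C-t)n_0$, so $-t$ is bounded above whenever $n_0$ is. By Eq. (6),

$$
\langle n^2\rangle\le Cn_0\qquad\text{for } n_0\le C. \tag{20}
$$

Three cases now cover all parameters.

1. If $\sigma_1\le n_0$, Result 1 gives $\sigma_n\le C\sigma_1$.
2. If $n_0\ge\Lambda^2$, comparison with the uniform state gives $g_-\sigma_n^2/2\le\sigma_V\sigma_n$, while $\sigma_V\asymp\sigma_1$ by Eq. (4).
3. Otherwise $n_0^2<\sigma_1^2\asymp n_0$. Thus $n_0\le C$, and Eq. (20) applies.

This proves the upper bound of Result 2.

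### C. Pressure of the fragmented gas

In this subsection $t\to\infty$ and $\Lambda^2/t\to\infty$, with $\ell$ fixed. We assume $\ell_z\le1$ or $\tilde U$ constant.

*Distribution of the binding energy.* We first show that Eq. (17) is sharp. Let $v$ be the normalized profile $Q(\kappa\mathbf r)$ with $\kappa=z\sqrt{E_0}$, cut off smoothly inside $B$. Let $b$ be the band-limited part of $-zv^2/|v^2|_2$, so that $b\in z\mathcal K$.

For $1\ll\kappa\ll\Lambda$ we have $|\nabla v|_2^2\sim\kappa^2$ and $\int bv^2\sim-\kappa^2$. Testing with $e^Yv$ in Eq. (15) shows that $\lambda\ge(1-C\eta)E_0z^2/2$ on $A+b$. This set has probability at least $\bar\Phi(z)$. Since $\eta$ is arbitrary, we obtain with Eq. (17)

$$
z_0(\theta t)\sim\sqrt{2\theta t/E_0}\qquad\text{for every fixed }\theta>0. \tag{21}
$$

This is the known exponential tail [9–12], in the form uniform in the cutoff that we need.

Concavity allows Eq. (21) to be differentiated. For fixed $\tau$, the slope of $z_0$ between $t$ and $t+\tau$ lies between the slopes of its chords on $[(1-2\delta)t,(1-\delta)t]$ and $[(1+\delta)t,(1+2\delta)t]$. Letting $\delta\to0$ shows that this slope is asymptotic to $(2E_0t)^{-1/2}$. Thus $z_0(t+\tau)^2-z_0(t)^2\to2\tau/E_0$.

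Let $T(t)=\Pr[\lambda>t]=\bar\Phi(z_0(t))$. Using $\bar\Phi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$, we find

$$
\frac{T(t+\tau)}{T(t)}\to e^{-\tau/E_0},\qquad
\langle(\lambda-t)_+^2\rangle=2\int_0^\infty\!\tau\,T(t+\tau)\,d\tau\sim2E_0^2\,T(t). \tag{22}
$$

The second relation uses dominated convergence, justified by Eq. (18) with $y=0$.

*Shape of the fragments.* Fix a small $\eta$, and set $\kappa=\sqrt{2t}$ and $z=(1+\eta)\sqrt{2t/E_0}$. Let $V\in A+z\mathcal K$, and let $\varphi=e^Yv\ge0$ be any normalized state with $h_V[\varphi]\le-t$. Put

$$
\xi_1=\frac{|\nabla v|_2}{\kappa},\qquad \xi_2=\frac{|v|_4^2}{\sqrt{E_0}\,\kappa}.
$$

Equation (5) gives $\xi_2\le(1+C\eta)\xi_1$. Equation (16), divided by $\kappa^2$, gives

$$
(\xi_1-1)^2+2(\xi_1-\xi_2)\le C\eta(1+\xi_1^2)+o(1).
$$

Both $\xi_1$ and $\xi_2$ therefore tend to 1 when $t\to\infty$ and then $\eta\to0$. By the compactness property of Eq. (5), $\kappa^{-1}v(\mathbf r/\kappa)$ approaches a translate of $Q/\sqrt M$ in $H^1$.

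It follows that $J[\varphi]\sim\bar gE_0\kappa^2$, uniformly over all states that contribute to Eq. (13). On $A+z\mathcal K$ we thus have

$$
\Omega_U(t)=\frac{(\lambda-t)_+^2}{4\bar gE_0t}\,(1+\text{error}),
$$

where the error vanishes in this double limit.

The complement of $A+z\mathcal K$ has probability at most $e^{-(1+\eta)^2t/E_0}$. There we use $J\ge g_-/\ell^2$, so that $\Omega_U\le C\lambda_+^2$. By Hölder's inequality the complement contributes at most $C_\eta e^{-(1+\eta)t/E_0}$, both to $\langle\Omega_U\rangle$ and to $\langle(\lambda-t)_+^2\rangle$. By Eq. (21) this is $o(T(t)/t)$. With Eq. (22) we conclude that

$$
\langle\Omega_U(t)\rangle\sim\frac{E_0\,T(t)}{2\bar g\,t}. \tag{23}
$$

*Thermodynamic limit.* Equation (23) also holds for $U+\nu$ with $|\nu|<g_-/2$, with $\bar g$ replaced by $\bar g+\nu$. In addition, $\bar g$ changes by $o(1)$ when $\kappa$ changes by a factor $1+o(1)$. Insert Eq. (23) into Eq. (14), take ratios, and let $\varepsilon\to0$:

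$$
\frac{P_{U+\nu}(t+\tau)}{P_U(t)}\sim\frac{\bar g}{\bar g+\nu}\,e^{-\tau/E_0},\qquad -\ln P_U(t)\sim\frac t{E_0}. \tag{24}
$$

Equation (12) holds for both signs of $\tau$ and $\nu$. Comparing it with Eq. (24) for small $\tau$ and $\nu$ gives

$$
P_U\sim E_0\,n_0,\qquad \bar g\,\langle n^2\rangle\sim2P_U. \tag{25}
$$

The fragmented gas has the pressure of a classical ideal gas at the effective temperature $E_0$, although its actual temperature is zero.

### D. Asymptotics at fixed density and lower bound

For any $\ell_z$, Eq. (24) for $P_1$ gives $P_U(t-1)\le CP_U(t)$ in the limit of Sec. IV C. Equation (12) then gives $n_0\le CP_U(t)$. Together with Eq. (19),

$$
n_0\asymp P_U(t),\qquad -\ln n_0\sim t/E_0. \tag{26}
$$

Now let $s=1/(\pi n_0)\to\infty$ with $\Lambda^2/\ln s\to\infty$. Equation (26) applies at $t_\pm=(1\pm\delta)E_0\ln s$. The densities there are $s^{-1\mp\delta+o(1)}$, and they bracket $n_0$. By monotonicity the actual value of $t$ satisfies $t\sim E_0\ln s$, so the conditions of Sec. IV C hold.

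For $\ell_z\le1$, Eqs. (6) and (25) give the interaction energy per particle and the first relation in Eq. (10), because $n_0^2\ll n_0$. Dominated convergence in Eq. (4) gives $\sigma_1^2\sim n_0/\pi\tilde U(0)$, and hence the second relation. This proves Result 3. ∎

The lower bound of Result 2 follows in three ranges.

1. Equations (6) and (26) give $\sigma_n^2\ge cn_0$ eventually along every sequence of the above kind, for any $\ell_z$. Hence there are $s_+$ and $K$ such that $\sigma_n\ge c\sigma_1$ for $s\ge s_+$ and $\Lambda^2\ge K\ln s$. Otherwise one could select a violating sequence.
2. Since $\sigma_1^2/n_0^2\le Cs$, Result 1 gives $\sigma_n\ge\sigma_1/2$ for $s$ up to a small constant $s_-$.
3. Let $s_-\le s\le s_+$. The ratio $\rho=n/n_0$ minimizes a functional in which $n_0$ appears only as the coefficient of $\langle(\rho-1)U(\rho-1)\rangle$. This quantity is therefore nondecreasing in $s$. At $s_-$ it exceeds a constant, by the previous range, Eq. (4) and $\Lambda^2\ge K\ln2$. Thus $\sigma_n/n_0\ge c$, while $\sigma_1/n_0\le C$.

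This completes Result 2. ∎

The lower bound does need a condition on the bandwidth. At fixed $\Lambda$, dropping the kinetic energy gives $P_U\le\langle(\mu-V)_+^2\rangle/2g_-$, which has Gaussian decay as $\mu\to-\infty$. If $\sigma_n\ge c\sigma_1$ held at all small densities, Eq. (6) would give $P_U\ge c\,dP_U/d\mu$. That allows at most exponential decay, a contradiction.

### E. Dependence on the dipolar parameters

We return to the original units. Since $Q$ is radial, the angular integral in Eq. (11) gives

$$
\bar g=g_0\left[1+\epsilon_{\rm dd}(3\cos^2\alpha-1)\left(1-\bar f/2\right)\right]. \tag{27}
$$

Here $\bar f$ is the average of $f(\kappa\ell_zk/\sqrt2)$ with weight $|\widehat{Q^2}|^2$. It increases from 0 to 3 with $\kappa\ell_z$.

For contact interactions, at the magic angle $\cos^2\alpha=1/3$, or in the limit $\kappa\ell_z\to0$, one has $\bar g\sim\tilde U(0)$. Then

$$
\sigma_n/\sigma_1\to\sqrt{4\pi/M}\simeq1.036.
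$$

The first-order rms value is thus asymptotically accurate to within 4%, even though the first-order density profile is by then meaningless.

Away from the magic angle, first-order theory at low density predicts the smallest modulation for $\alpha=0$. The fragments, however, probe momenta of order $\kappa$. At $\bar f=2$ the leading dependence on $\alpha$ disappears, and for $\bar f>2$ it is reversed: perpendicular dipoles give the largest modulation. For $\kappa\ell_z\to\infty$ and $\epsilon_{\rm dd}=0.9$, the ratio $\sigma_n^2/\sigma_1^2$ tends to about $30$ at $\alpha=0$ and $0.074$ at $\alpha=\pi/2$. The constants in Result 2 must therefore depend on $\epsilon_{\rm dd}$.

## V. Conclusions and perspectives

We have shown that the first-order estimate of the density modulation in a quasi-2D dipolar gas is an upper bound, up to a constant factor, at every noise strength and bandwidth. For broadband noise it is also a lower bound, so the exponent $\gamma=1/2$ holds beyond perturbation theory. The ratio of the exact to the first-order variance tends to 1 for weak defects and to the value in Eq. (10) for strong ones.

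We have not evaluated the constants $c$, $C$ and $K$, and we have no convergence rate for Eq. (10). In particular, we have not shown that the ratio stays within a few percent of 1 between the two limits.

The results concern the Gross-Pitaevskii ground state in Gaussian noise on the infinite plane. Applying them to an experiment requires many atoms per fragment, a number of order $\hbar^2/(m\bar g\ln s)$, and $E_0$ small compared with the transverse level spacing. The reversal in Eq. (27) further requires $\kappa\ell_z$ of order one or larger. Quantum fluctuations and the range $\epsilon_{\rm dd}\ge1$, where the lower bound in Eq. (2) is lost, remain to be treated.

## Appendix A: Decoupling into boxes

We prove Eq. (14). The argument applies unchanged to $U+\nu$ with $|\nu|<g_-/2$. Fix a small $\delta>0$.

*Upper bound.* Take a smooth cutoff $\zeta(\mathbf r)=\zeta_1(\mathbf r/\ell)$ supported in $B$, with $0\le\zeta\le1$ and $\int\zeta^2\ge(1-\delta)\ell^2$. Let $n$ be the stationary ground state at $t$, and use $\zeta\sqrt n$ as a trial state in $\Omega_U(t-\delta)$.

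By stationarity, the cross term in the kinetic energy averages to zero. The localization cost is $\tfrac12n_0\int|\nabla\zeta|^2$. For large $\ell$ this is below $\delta n_0\int\zeta^2$, so the shift of $t$ compensates it.

Let $S_n$ be the spectral measure of $n$, including its atom at the origin. The mean interaction term is

$$
\langle J[\zeta\sqrt n]\rangle=\int S_n(d\mathbf k)\int\frac{d^2p}{(2\pi)^2}\,|\widehat{\zeta^2}(\mathbf p)|^2\,\tilde U(\mathbf k+\mathbf p).
$$

Equation (2) gives $\tilde U(\mathbf k+\mathbf p)\le(1+Cp)\tilde U(\mathbf k)$, and the weighted mean of $p$ is $O(1/\ell)$. For large $\ell$ the right side is therefore at most $(1+\delta)\langle n\,Un\rangle\int\zeta^2$. By Eq. (6),

$$
\langle\Omega_U(t-\delta)\rangle\ge(1-\delta)^2\ell^2P_U(t).
$$

*Lower bound.* Multiply the real-space kernel of $U$ by a smooth even function that equals 1 at the origin and vanishes beyond a distance $d$, obtained by dilating a fixed profile. Call the result $U_d$. By Eq. (2), $|\tilde U_d-\tilde U|\le\delta\tilde U$ for large $d$.

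Place squares of side $\ell$ on a grid of period $\ell+d$ with a uniformly random offset. Fill each square with the maximizer of Eq. (13). This gives a stationary trial state in which different squares do not interact through $U_d$.

Passing from $U$ to $U_d$ and back, its interaction energy is at most $(1+\delta)/(1-\delta)$ times the sum of the single-square energies. Multiplying the density by the inverse of this factor gives

$$
P_U(t)\ge\frac{1-\delta}{1+\delta}\,\frac{\langle\Omega_U(t)\rangle}{(\ell+d)^2}.
$$

Taking $\delta$ small and then $\ell\gg d$ proves Eq. (14). ∎

## Appendix B: Single-particle energy in a typical potential

We prove Eq. (15) with the exponential transformation of Hairer and Labbé [18]. Choose $k_*\ge1$, and let $V_<$ be the part of $V$ with $k\le k_*$. Let $Y$ have Fourier components $-2\tilde V/k^2$ for $k_*<k\le\Lambda$, with $Y=0$ if $\Lambda\le k_*$.

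Then $\tfrac12\Delta Y=V-V_<$ and $\tfrac12\langle|\nabla Y|^2\rangle=c_\Lambda-c_{\min(k_*,\Lambda)}$. Integration by parts gives

$$
h_V[e^Yv]=\tfrac12\int e^{2Y}|\nabla v|^2+\int W\,e^{2Y}v^2,
$$

$$
W=V_<+c_{\min(k_*,\Lambda)}-\tfrac12\left(|\nabla Y|^2-\langle|\nabla Y|^2\rangle\right).
$$

The spectrum of $Y$ yields

$$
\langle Y^2\rangle\le k_*^{-2},\qquad \langle[Y(\mathbf r)-Y(\mathbf r')]^2\rangle\le Ck_*^{-1/4}|\mathbf r-\mathbf r'|^{7/4}.
$$

By Kolmogorov's continuity estimate, the mean $C^{3/4}$ norm of $Y$ on a neighborhood of $B$ is at most $Ck_*^{-1/8}$. We fix $k_*$ so large that this norm is below $\eta/10$ with probability at least $4/5$.

The last term of $W$ has a spectrum bounded by $C\ln(2+k)/(1+k^2)$, as in Eq. (8). Let $\chi$ be a smooth cutoff equal to 1 near $B$. The mean square of the $H^{-1/2}$ norm of $\chi W$ is then bounded uniformly in $\Lambda$. This norm is therefore below some $C_\eta$ with probability at least $4/5$.

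Let $A$ be a compact subset, of probability at least $1/2$, of the intersection of these two events. Multiplication by a $C^{3/4}$ function is bounded on $H^{1/2}$, and $W^{1,4/3}$ embeds in $H^{1/2}$ in two dimensions. On $A$ we thus have

$$
\left|\int We^{2Y}v^2\right|\le C_\eta|v^2|_{H^{1/2}}\le C_\eta|v|_4\,|v|_{H^1}\le C_\eta|v|_2^{1/2}\,|v|_{H^1}^{3/2}.
$$

Young's inequality and $|Y|\le\eta/10$ give Eq. (15). ∎

## References

[1] T. Bourgeois and L. Chomaz, arXiv:2403.04719 (2024).

[2] L. Sanchez-Palencia, Phys. Rev. A **74**, 053625 (2006).

[3] C. Gaul and C. A. Müller, Phys. Rev. A **83**, 063629 (2011).

[4] C. A. Müller, arXiv:2602.21380 (2026).

[5] C. Krumnow and A. Pelster, Phys. Rev. A **84**, 021608(R) (2011).

[6] A. Boudjemâa, arXiv:1505.07758 (2015).

[7] P. Lugan *et al.*, Phys. Rev. Lett. **98**, 170403 (2007).

[8] G. M. Falco, T. Nattermann, and V. L. Pokrovsky, Phys. Rev. B **80**, 104515 (2009).

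[9] E. Brézin and G. Parisi, J. Phys. C **13**, L307 (1980).

[10] K. Chouk and W. van Zuijlen, Ann. Probab. **49**, 1917 (2021).

[11] T. Matsuda, arXiv:2011.09180 (2020).

[12] Y.-S. Hsu and C. Labbé, arXiv:2108.12230 (2021).

[13] R. Seiringer, J. Yngvason, and V. A. Zagrebnov, J. Stat. Mech. (2012) P11007.

[14] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[15] G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018).

[16] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 223 (1984); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[17] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, Providence, 1998).

[18] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015).
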